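\documentclass[12pt,a4paper]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{latexsym}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newcommand{\cH}{{\cal H}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cV}{{\cal V}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\ve}{\varepsilon}
\newenvironment{pf}{\noindent{\it Proof.}\enskip}{\hfill$\Box$\medskip}
\begin{document}

\title{Symmetry and spectrum of $osp(n+4|n)$ Haldane-Shastry spin chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $osp(m|n)$ spin Sutherland model is known to have Yangian symmetry at the coupling constant $\frac{2}{m-n-4}$. We treat the excluded case $m-n=4$. There the model freezes to a spin chain of Haldane-Shastry type, which commutes with the Yangian of $osp(n+4|n)$. We prove that this chain is diagonalizable and determine all its energies, their multiplicities and the Yangian action on the eigenspaces. We also find the spectra of the corresponding Polychronakos-Frahm and Frahm-Inozemtsev chains.
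\end{abstract}

\section{Introduction}
A spin Sutherland model describes $L$ particles on a circle, each carrying an internal state. Its Hamiltonian has the form
\begin{equation}
 -\sum_{j=1}^{L}\frac{\partial^2}{\partial q_j^2}
 +\frac{\lambda}{2}\sum_{j<k}\frac{\lambda-\Omega_{jk}}{\sin^2[(q_j-q_k)/2]},
 \label{suth}
\end{equation}
where $\Omega_{jk}$ acts on the spins. If $\Omega_{jk}$ is the (graded) permutation $P_{jk}$, the model commutes with the Yangian of $gl(m|n)$ for every $\lambda$ \cite{BGHP,AK}. One may then let $\lambda\to\infty$. The particles freeze at equally spaced points \cite{P}, and what remains is the Haldane-Shastry chain \cite{H,S}. It inherits the Yangian, and its spectrum is described by sequences of $0$'s and $1$'s called motifs \cite{HHTBP,BGHP,BBH}.

Cramp\'e \cite{C} replaced $P_{jk}$ by the Casimir operator $P_{jk}-Q_{jk}$ of $so(N)$ or $sp(N)$, and Oshima \cite{O} extended this to $osp(m|n)$. The Yangian symmetry then requires
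\begin{equation}
 \lambda=\frac{2}{m-n-4}. \label{coupling}
\end{equation}
These papers do not compute the spectrum and give no result for $m-n=4$. Cramp\'e points out that freezing seems not to work, because $\lambda$ is fixed. The $so(N)$ chains later obtained from conformal blocks by Tu \cite{T} contain three-spin interactions, except for $so(4)$, where one gets two decoupled $su(2)$ chains.

For Lie superalgebras, however, the pole of (\ref{coupling}) is reached by infinitely many simple algebras: $osp(6|2)$, $osp(8|4)$, and so on. In this paper we show that each of them gives an exactly solvable chain,
\begin{equation}
 H=\sum_{j<k}\frac{1-P_{jk}+Q_{jk}}{2\sin^2[\pi(j-k)/L]}. \label{chain}
\end{equation}
For $L\ge3$ and $m+n\ge3$, this operator commutes with the frozen Yangian generators if and only if $m-n=4$. In that case it is diagonalizable, with eigenvalues
\[
 \sum_{j=1}^{L-1}h_j\,j(L-j),\qquad h_j\in\{0,1,2\},\quad h_j+h_{j+1}\le2 .
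\]
Theorem \ref{main} gives the multiplicities and the Yangian modules. For $n>0$ the operator $Q_{jk}$ is not Hermitian, so even the reality of the spectrum is not evident. As far as we know, these are the first Haldane-Shastry chains whose symmetry is the Yangian of a simple Lie (super)algebra outside type $A$.

Two ideas are taken from the $gl(N)$ theory: the triangular action on polynomials \cite{BGHP,TU}, and freezing as evaluation of polynomials at roots of unity \cite{U,LS}. That theory rests on Dunkl operators, which we do not have here. We use instead a space of polynomials whose traces vanish at collisions, and analyse it through the arc space of a quadric.

Section 2 recalls the orthosymplectic Yangian. In section 3 we write the model in a form that allows $\lambda=\infty$, and in section 4 we determine when it has the symmetry. Section 5 constructs polynomial eigenfunctions, and section 6 uses them to solve the chain. Other lattices are treated in section 7.

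\section{Orthosymplectic Lie superalgebra and its Yangian}
Let $V$ be a complex superspace of dimension $(m|n)$ with an even non-degenerate supersymmetric form $g$, and let $osp(m|n)$ be the Lie superalgebra preserving $g$. We put
\[
 d=m+n,\qquad N=m-n,\qquad \kappa=\tfrac N2-1,
\]
and assume $d\ge3$ and $L\ge2$. Fix a homogeneous basis $v_1,\dots,v_d$, with parities $[a]$, and an involution $a\mapsto\bar a$ such that $g(v_a,v_b)\ne0$ exactly when $b=\bar a$. Let $\gamma=\sum_a v_a\otimes v^a$, where $g(v^a,v_b)=\delta_{ab}$. The even operators
\[
 P(v_a\otimes v_b)=(-1)^{[a][b]}v_b\otimes v_a,\qquad
 Q(v_a\otimes v_b)=g(v_a,v_b)\,\gamma
\]
satisfy
\begin{equation}
 P^2=1,\qquad PQ=QP=Q,\qquad Q^2=NQ. \label{PQ}
\end{equation}
The operator $\Omega=P-Q$ is the Casimir tensor: it equals $\sum_\alpha X_\alpha\otimes X^\alpha$ for two bases of $osp(m|n)$. Since $g$ and $\gamma$ are invariant, we have for distinct $j,k,l$
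\begin{equation}
 [P_{jk},\Omega_{jl}+\Omega_{kl}]=0,\qquad
 Q_{jk}(\Omega_{jl}+\Omega_{kl})=(\Omega_{jl}+\Omega_{kl})Q_{jk}=0. \label{inv}
\end{equation}

To avoid signs, we collect generators into matrices by means of an auxiliary copy $V_0$ of $V$. On $V_0\otimes V^{\otimes L}$ put
\[
 t_j=\Omega_{0j},\qquad K_0=\sum_{j=1}^L t_j,\qquad
 \Delta_{jk}=t_j-t_k,\qquad A_{jk}=[t_j,t_k].
\]
These operators are even, and all brackets below are ordinary commutators or anticommutators. We say that such a matrix preserves a graded subspace $W$ if it preserves $V_0\otimes W$.

The matrix
\[
 R(u)=1-\frac Pu+\frac{Q}{u-\kappa}
\]
satisfies the Yang-Baxter equation \cite{AACFR}. A series $T(u)=1+O(u^{-1})$ obeying
\begin{equation}
 R_{00'}(u-u')\,T_0(u)\,T_{0'}(u')=T_{0'}(u')\,T_0(u)\,R_{00'}(u-u') \label{RTT}
\end{equation}
defines a representation of the extended Yangian, and hence of its subalgebra $Y(osp(m|n))$. For $z\in\mathbb C^L$ the product
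\[
 T(u;z)=R_{0L}(u-z_L)\cdots R_{01}(u-z_1)
\]
is such a series. From $\Omega^2=1+2\kappa Q$ we obtain
\begin{gather}
 T(u;z)=1-\frac{K_0}{u}+\frac{\frac12(K_0^2-L)-J(z)}{u^2}+O(u^{-3}), \label{expand}\\
 J(z)=\sum_j z_jt_j+\frac12\sum_{j<k}A_{jk}. \nonumber
\end{gather}
We shall use the following subspaces of $V\otimes V$:
\[
 U_0=\ker(1-P)\cap\ker Q\ \subset\ U_1=\ker Q\ \subset\ U_2=V\otimes V .
\]

\begin{lemma}\label{fusion}
Let $N\ge4$. If $z_j-z_{j+1}=1$, then $T(u;z)$ preserves the space of vectors lying in $U_0$ at the sites $j,j+1$. If $z_j-z_{j+1}=\kappa$, the same holds for $U_1$.
\end{lemma}

\begin{pf}
Let $T'=R_{0,j+1}(u-z_{j+1})R_{0j}(u-z_j)$, let $T''$ be the product in the opposite order, and put $y=z_j-z_{j+1}$. The Yang-Baxter equation gives
\[
 T'R_{j,j+1}(-y)=R_{j,j+1}(-y)T'',\qquad R_{j,j+1}(y)T'=T''R_{j,j+1}(y).
\]
At $y=1$ the first equation shows that $T'$ preserves the image of $R(-1)=1+P-2Q/N$, which is $U_0$. The residue of the second at $y=\kappa$ shows that $T'$ preserves $\ker Q$.
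\end{pf}

\section{$osp(m|n)$ spin Sutherland model at infinite coupling}
Put $x_j=e^{\sqrt{-1}\,q_j}$, $\ve=1/\lambda$ and
\[
 D_j=x_j\frac{\partial}{\partial x_j},\quad x_{jk}=x_j-x_k,\quad
 w_{jk}=\frac{x_j+x_k}{x_{jk}},\quad \rho_{jk}=\frac{x_jx_k}{x_{jk}^2}.
\]
These functions satisfy
\begin{equation}
\begin{gathered}
 D_jw_{jk}=-2\rho_{jk},\qquad D_j\rho_{jk}=-w_{jk}\rho_{jk},\qquad w_{jk}^2=1+4\rho_{jk},\\
 w_{jk}w_{jl}+w_{kj}w_{kl}+w_{lj}w_{lk}=1 .
\end{gathered}\label{fun}
\end{equation}
Up to normalization, the Hamiltonian (\ref{suth}) and the matrix of level one generators of \cite{C,O} are
\[
 \widehat H=\ve^2\sum_jD_j^2+2\sum_{j<k}\rho_{jk}(\ve\Omega_{jk}-1),\qquad
 \widehat K=\ve\sum_jt_jD_j+\frac12\sum_{j<k}w_{jk}A_{jk}.
\]
Conjugation by $\psi=\prod_{j<k}\rho_{jk}^{-\lambda/2}$ replaces $\ve D_j$ by $\ve D_j+\frac12\sum_{k\ne j}w_{jk}$. Using (\ref{fun}) we find
\begin{equation}
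 \psi^{-1}\widehat H\psi=\ve\cH+\frac{L(L^2-1)}{12},\qquad \psi^{-1}\widehat K\psi=\cK, \label{gauge}
\end{equation}
where
\begin{align}
 \cH&=\ve\sum_jD_j^2+\sum_{j<k}\Big(w_{jk}(D_j-D_k)-2\rho_{jk}(1-\Omega_{jk})\Big), \label{cH}\\
 \cK&=\ve\sum_jt_jD_j+\frac12\sum_{j<k}w_{jk}(\Delta_{jk}+A_{jk}). \label{cK}
\end{align}
Unlike $\psi$, these two operators make sense at $\ve=0$.

Let $\ev$ denote evaluation at the point $x_j=e^{2\pi\sqrt{-1}\,j/L}$. There $\sum_{k\ne j}w_{jk}=0$ for each $j$. For $\ve=0$ the derivatives in $\cH$ and the terms $\Delta_{jk}$ in $\cK$ therefore drop out, and
\begin{equation}
 \ev\circ\cH=H\circ\ev,\qquad \ev\circ\cK=K_1\circ\ev \label{freeze}
\end{equation}
on functions regular at that point. Here $H$ is the chain (\ref{chain}) and
\begin{equation}
 K_1=-\frac{\sqrt{-1}}{2}\sum_{j<k}\cot\frac{\pi(j-k)}{L}\;[t_j,t_k]. \label{K1}
\end{equation}

\section{Symmetry of the model and of the chain}
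We first list some two-site identities, omitting the indices $j,k$ on $P,Q,\Omega,\Delta,A$. By (\ref{inv}),
\begin{equation}
 [\Omega,t_j]=A=-[\Omega,t_k],\qquad [\Omega,\Delta]=2A. \label{f1}
\end{equation}
Clearly $P\Delta=-\Delta P$. With (\ref{PQ}) this gives $Q\Delta Q=0$ and $\Omega\Delta\Omega=-\Delta+\{Q,\Delta\}$. Together with $\Omega^2=1+(N-2)Q$, these relations imply
\begin{align}
 \{\Omega,\Delta\}&=-\{Q,\Delta\}, \label{f2}\\
 [\Omega,A]&=2\Delta+\tfrac{N-4}{2}\{Q,\Delta\}, \label{f3}\\
 Q(\Delta+A)&=-\tfrac{N-4}{2}\,Q\Delta. \label{f4}
\end{align}

The operators $\cH$ and $H$ always commute with $K_0$. For the level one generators we have the following result. When $\ve\ne0$ it recovers the condition (\ref{coupling}) of \cite{C,O}.

\begin{prop}\label{comm}
For all $\ve$,
\begin{equation}
 [\cH,\cK]=\Big(\frac{N-4}{2}-\ve\Big)\sum_{j<k}\rho_{jk}w_{jk}\{Q_{jk},\Delta_{jk}\}. \label{HK}
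\end{equation}
This vanishes if and only if $\ve=(N-4)/2$. For $L\ge3$, we have $[H,K_1]=0$ if and only if $m-n=4$.
\end{prop}

\begin{pf}
We compute $[\widehat H,\widehat K]$. By (\ref{fun}) and (\ref{f1}), the terms belonging to a single pair $j<k$ are
\begin{align*}
 [\ve^2(D_j^2+D_k^2),\tfrac12wA]&=2\ve^2\rho A\,(w-D_j+D_k),\\
 [2\rho(\ve\Omega-1),\ve(t_jD_j+t_kD_k)]&=2\ve^2\rho A\,(D_j-D_k)+2\ve\rho w\Delta(\ve\Omega-1),\\
 [2\rho(\ve\Omega-1),\tfrac12wA]&=\ve\rho w[\Omega,A].
\end{align*}
Since $2A+2\Delta\Omega=\{\Omega,\Delta\}$, equations (\ref{f2}) and (\ref{f3}) show that their sum is
\[
 \ve\rho w\big(\ve\{\Omega,\Delta\}-2\Delta+[\Omega,A]\big)
 =\ve\big(\tfrac{N-4}{2}-\ve\big)\rho w\{Q,\Delta\}.
\]
A triple $j,k,l$ contributes the cyclic sum of $\ve\rho_{jk}(w_{jl}-w_{kl})[[t_j,t_k],t_l]$. The factor
\[
 \rho_{jk}(w_{jl}-w_{kl})=\frac{2x_jx_kx_l}{x_{jk}x_{kl}x_{lj}}
\]
is cyclically invariant, so this sum vanishes by the Jacobi identity. Now (\ref{gauge}) gives (\ref{HK}) for $\ve\ne0$. Both sides are polynomial in $\ve$, so (\ref{HK}) also holds at $\ve=0$. By (\ref{freeze}), $[H,K_1]$ is the value of its right side at $\ve=0$ and at the roots of unity.

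It remains to show that $\sum c_{jk}\{Q_{jk},\Delta_{jk}\}\ne0$ whenever $c_{12}\ne0$. This suffices, because $\rho_{12}w_{12}$ is nonzero at generic points, and also at the roots of unity when $L\ge3$. If the sum vanished, then $\sum c_{jk}\{Q_{jk},X_j-X_k\}=0$ for all $X\in osp(m|n)$.

Choose basis vectors $v,v'$ and an even $X$ with $g(v,v)=g(v',v)=0$ and $g(Xv',v)\ne0$. For $n>0$ take $v=v'$ odd. For $n=0$ take $v$ isotropic and $v'\ne v$ orthogonal to it. Apply the sum to $v'\otimes v\otimes\cdots\otimes v$. The result is a combination of the vectors having $\gamma$ at two sites $j,k$ and $v$ elsewhere, and the coefficient for the sites $1,2$ is $2c_{12}g(Xv',v)\ne0$. These vectors are linearly independent, since for $d\ge3$ the tensor $\gamma$ has a term in which neither factor is $v$.
\end{pf}

\section{Polynomial eigenfunctions}
Throughout this section $N\ge4$ and $\ve=(N-4)/2$, so that $\kappa=1+\ve$. The chain needs only $\ve=0$, but the proofs are the same for all these values.

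A polynomial $f(x_1,\dots,x_L)$ with values in $V^{\otimes L}$ is called symmetric if exchanging $x_j$ and $x_k$ turns $f$ into $P_{jk}f$, for all $j\ne k$. We define
\[
 \cM=\{\,f\ \text{symmetric}\ :\ Q_{12}f=0\ \text{on}\ x_1=x_2\,\}.
\]
This is a module over the ring of symmetric scalar polynomials. For $f\in\cM$, the polynomial $Q_{jk}f$ is invariant under $x_j\leftrightarrow x_k$ and vanishes on $x_j=x_k$. It is therefore divisible by $x_{jk}^2$.

\begin{prop}\label{pres}
The operators $\cH$, $K_0$ and $\cK$ preserve $\cM$.
\end{prop}

\begin{pf}
The claim is clear for $K_0$, and all three operators respect the symmetry. Let $f\in\cM$.

We check first that $\cH f$ and $\cK f$ are polynomials. Write $f=f_++x_{jk}f_-$ with $f_\pm$ invariant under $x_j\leftrightarrow x_k$. Then $(1-P_{jk})f=2x_{jk}f_-$, and the $(j,k)$ term of $\cH f$ is the polynomial
\[
 w_{jk}(D_j-D_k)f_++(x_j+x_k)(D_j-D_k)f_-+x_{jk}f_--2\rho_{jk}Q_{jk}f .
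\]
On $x_j=x_k$ we have $\Omega f=f$ and $\Omega\Delta f=-\Delta f$, so $(\Delta+A)f=0$ by (\ref{f1}). Hence $w_{jk}(\Delta_{jk}+A_{jk})f$ is also a polynomial.

Next write $Q_{12}f=x_{12}^2\phi$ and restrict $Q_{12}\cH f$ to $x_1=x_2=x$. The term $\ve(D_1^2+D_2^2)$ gives $4\ve x^2\phi$. The pair $(1,2)$ gives $(8-2N)x^2\phi$, because $Q(1-\Omega)=NQ$. These two contributions cancel. The terms $2Q_{12}(\rho_{1l}\Omega_{1l}+\rho_{2l}\Omega_{2l})f$ vanish by (\ref{inv}), since $\rho_{1l}=\rho_{2l}$ there. Every other term commutes with $Q_{12}$ and sends $x_{12}^2\phi$ to a function vanishing on $x_1=x_2$.

Finally consider $Q_{12}\cK f$. The polynomial $Q_{12}\Delta_{12}f$ changes sign under $x_1\leftrightarrow x_2$, so it has the form $x_{12}\chi$. By (\ref{inv}) and (\ref{f4}), the terms $\ve(t_1D_1+t_2D_2)$ and the pair $(1,2)$ together give
\[
 \tfrac{\ve}{2}(D_1-D_2-w_{12})(x_{12}\chi)=\tfrac{\ve}{2}\,x_{12}(D_1-D_2)\chi ,
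\]
which vanishes on $x_1=x_2$. On that hyperplane the pairs $(1,l)$ and $(2,l)$ give $-w_{1l}t_lQ_{12}f=0$, by (\ref{inv}). The remaining terms commute with $Q_{12}$ and also vanish there.
\end{pf}

To describe $\cM$ we need some combinatorics. Since $m\ge4$, we may number the basis so that
\[
 [1]=[d-2]=[d-1]=[d]=0,\qquad \bar1=d,\qquad \overline{d-2}=d-1 .
\]
Define
\begin{equation}
 \theta(a,b)=\begin{cases}
 2, & (a,b)=(d,1),\\
 1, & a>b\ \text{and}\ (a,b)\ne(d,1),\\
 1, & a=b\ \text{and}\ [a]=1,\ \text{or}\ (a,b)=(d-2,d-1),\\
 0, & \text{otherwise}.
 \end{cases}\label{theta}
\end{equation}
This is modelled on the energy function of the vector crystal of type $D$ \cite{KMN}. A word $s\in\{1,\dots,d\}^L$ labels the vector $v_{s_1}\otimes\cdots\otimes v_{s_L}$. Its {\it motif} is the sequence $h(s)$ with entries $h_j(s)=\theta(s_j,s_{j+1})$, $1\le j<L$. Sequences are compared entrywise.

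For $h\in\mathbb Z_{\ge0}^{L-1}$, let $W(h)$ be the space of vectors in $V^{\otimes L}$ that lie in $U_{\min(h_j,2)}$ at the sites $j,j+1$ for every $j$. Then $W(h')\subset W(h)$ for $h'\le h$. The {\it first word} of a nonzero vector is the lexicographically smallest word that occurs in it.

\begin{lemma}\label{first}
The first word $s$ of a nonzero vector $\eta\in W(h)$ satisfies $h(s)\le h$. In particular $\dim W(h)\le\#\{s:h(s)\le h\}$.
\end{lemma}

\begin{pf}
Fix all letters except those at $j,j+1$, and write $\eta(a,b)$ for the coefficients. If $h_j\le1$, then $\sum_a g(v_a,v_{\bar a})\eta(a,\bar a)=0$. The largest pair in this relation is $(d,1)$, so it cannot occur at this place in the first word.

If $h_j=0$, we also have $\eta(a,b)=(-1)^{[a][b]}\eta(b,a)$. This excludes $a>b$, and $a=b$ with $[a]=1$. It also turns the previous relation into one among the pairs with $a\le\bar a$. The largest of these is $(d-2,d-1)$, and its coefficient is nonzero, so it is excluded too.
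\end{pf}

Let $\mu=(\mu_1\ge\dots\ge\mu_L\ge0)$ be a partition, and put $\delta\mu=(\mu_j-\mu_{j+1})_{j<L}$. For $\alpha\in\mathbb Z^L$ we write $\alpha\preceq\mu$ if $\alpha_1+\dots+\alpha_j\le\mu_1+\dots+\mu_j$ for all $j$, with equality for $j=L$. Let $\cM_{\preceq\mu}$ consist of those $f=\sum_\alpha f_\alpha x^\alpha$ in $\cM$ whose exponents all satisfy $\alpha\preceq\mu$. By symmetry it is enough to test the exponents that are partitions.

\begin{prop}\label{lead}
The spaces $\cM_{\preceq\mu}$ span $\cM$. The map $f\mapsto f_\mu$ sends $\cM_{\preceq\mu}$ onto $W(\delta\mu)$, and its kernel is $\sum_{\nu\prec\mu}\cM_{\preceq\nu}$. Moreover $\dim W(\delta\mu)=\#\{s:h(s)\le\delta\mu\}$.
\end{prop}

\begin{pf}
Let $f\in\cM_{\preceq\mu}$. If $\mu_j=\mu_{j+1}$, then $P_{j,j+1}f_\mu=f_\mu$. Suppose $\mu_j-\mu_{j+1}\le1$. The vanishing of $Q_{j,j+1}f$ on $x_j=x_{j+1}$ gives $\sum_\alpha Q_{j,j+1}f_\alpha=0$, where $\alpha$ runs over the exponents of the same total degree as $\mu$ that agree with $\mu$ outside $j,j+1$. Only $\mu$ and its transposition at $j,j+1$ can contribute, and their contributions are equal. Hence $Q_{j,j+1}f_\mu=0$, and $f_\mu\in W(\delta\mu)$.

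Let $S$ be the free supercommutative algebra on variables $y_{a,r}$ of parity $[a]$, with $1\le a\le d$ and $r\ge0$. A symmetric $f$ defines a linear form on the monomials with $L$ factors. It sends $y_{s_1,r_1}\cdots y_{s_L,r_L}$ to the coefficient of $x_1^{r_1}\cdots x_L^{r_L}\,v_{s_1}\otimes\cdots\otimes v_{s_L}$ in $f$. In each degree this identifies symmetric polynomials with linear forms. The elements of $\cM$ correspond to the forms that vanish on the ideal $I$ generated by
\[
 G_p=\sum_{r+r'=p}\ \sum_a g(v_a,v_{\bar a})\,y_{a,r}\,y_{\bar a,r'},\qquad p\ge0 .
\]
This is the ideal of the arc space of the quadric $g=0$. For ordinary quadrics, Gr\"obner bases of such ideals appear in \cite{M,LM}. We give the argument in the form needed here.

Arrange the variables by decreasing $r$, and for equal $r$ by increasing $a$. Up to sign, a nonzero monomial is then $y(\mu,s)=y_{s_1,\mu_1}\cdots y_{s_L,\mu_L}$, where the partition $\mu$ is called its shape. Of two monomials with equally many factors, the higher one is the one with smaller $\sum\mu_j^2$. In case of a tie it is the one whose sequence of variables is lexicographically later. This order is compatible with multiplication whenever the products are nonzero. The highest monomial $\ell_p$ of $G_p$ is
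\[
 \ell_{2r}=y_{d-2,r}\,y_{d-1,r},\qquad \ell_{2r+1}=y_{d,r+1}\,y_{1,r}.
\]
Call a monomial standard if no $\ell_p$ divides it. The two factors of each $\ell_p$ are adjacent variables. Hence by (\ref{theta}) the standard monomials are exactly the $y(\mu,s)$ with $h(s)\le\delta\mu$.

The $\ell_p$ involve only even variables and are pairwise coprime. So every monomial is uniquely a standard monomial times $\prod_p\ell_p^{i_p}$. By triangularity, the products of standard monomials with $\prod_pG_p^{i_p}$ form a basis of $S$. Those with some $i_p>0$ span $I$. Therefore the standard monomials form a basis of $S/I$.

Let $f^{\mu,s}\in\cM$ be the dual basis. Replacing $\ell_p$ by another monomial of $G_p$ either keeps the shape or moves two of its parts further apart. Thus a monomial of shape $\nu$ is congruent modulo $I$ to a combination of standard monomials of shapes $\succeq\nu$. It follows that $f^{\mu,s}\in\cM_{\preceq\mu}$. Expanding in the dual basis, we see that the $f^{\nu,s}$ with $\nu\preceq\mu$ form a basis of $\cM_{\preceq\mu}$.

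For fixed $\mu$, the coefficients of $x^\mu$ in the $f^{\mu,s}$ are linearly independent by duality. By Lemma \ref{first} they form a basis of $W(\delta\mu)$. All the assertions follow.
\end{pf}

We can now diagonalize $\cH$. Put
\[
 E(\mu)=\ve\sum_j\mu_j^2+\sum_j(L+1-2j)\mu_j,\qquad
 z_j(\mu)=\ve\mu_j+\frac{L+1-2j}{2},
\]
and let $\cM_\mu=\{f\in\cM_{\preceq\mu}:\cH f=E(\mu)f\}$.

\begin{prop}\label{diag}
We have $\cM=\bigoplus_\mu\cM_\mu$, and $f\mapsto f_\mu$ is an isomorphism $\cM_\mu\to W(\delta\mu)$. It carries $K_0$ and $\cK$ to $K_0$ and $J(z(\mu))$. The space $W(\delta\mu)$ is preserved by $T(u;z(\mu))$.
\end{prop}

\begin{pf}
For $j<k$ expand $w_{jk}=1+2\sum_{r\ge1}(x_k/x_j)^r$ and $\rho_{jk}=\sum_{r\ge1}r(x_k/x_j)^r$. Multiplication by $x_k/x_j$ strictly lowers exponents in the order $\preceq$. Together with Proposition \ref{pres}, this shows that $\cH$ and $\cK$ preserve $\cM_{\preceq\mu}$, and that
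\[
 (\cH f)_\mu=E(\mu)f_\mu,\qquad (\cK f)_\mu=J(z(\mu))f_\mu .
\]
The function $\sum\mu_j^2$ is nondecreasing for the order $\preceq$, and
\[
 \sum_j(L+1-2j)\mu_j=2\sum_{j<L}(\mu_1+\dots+\mu_j)-(L-1)\sum_j\mu_j
\]
is strictly increasing. As $\ve\ge0$, we get $E(\nu)<E(\mu)$ for $\nu\prec\mu$. By Proposition \ref{lead} and induction, $E(\mu)$ is not an eigenvalue of $\cH$ on the kernel of $f\mapsto f_\mu$. So $\cM_\mu$ is a complement to that kernel in $\cM_{\preceq\mu}$, which gives the isomorphism and the direct sum. By Proposition \ref{comm}, $K_0$ and $\cK$ preserve $\cM_\mu$.

Finally, $z_j-z_{j+1}=1+\ve(\mu_j-\mu_{j+1})$. This equals $1$ if $\mu_j=\mu_{j+1}$, and $\kappa$ if $\mu_j-\mu_{j+1}=1$. Lemma \ref{fusion} gives the last assertion.
\end{pf}

\section{$osp(n+4|n)$ Haldane-Shastry chain}
From now on $m-n=4$. Then $\ve=0$, and the parameters $z_j=(L+1-2j)/2$ do not depend on $\mu$. All the spaces $W(h)$ are submodules of the single Yangian module given by $T(u;z)$. Our main result says that the chain splits this module into its successive quotients.

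\begin{thm}\label{main}
Let $m-n=4$. There is a decomposition $V^{\otimes L}=\bigoplus_h\cV_h$, indexed by $h\in\{0,1,2\}^{L-1}$, with the following properties.
\begin{enumerate}
\item[(i)] The Hamiltonian (\ref{chain}) acts on $\cV_h$ as the scalar
\[
 E_h=\sum_{j=1}^{L-1}h_j\,j(L-j).
\]
In particular it is diagonalizable.
\item[(ii)] The space $\cV_h$ has a basis indexed by the words $s$ with $h(s)=h$. The vector with index $s$ has the weight and parity of $v_{s_1}\otimes\cdots\otimes v_{s_L}$. We have $\cV_h\ne0$ if and only if $h_j+h_{j+1}\le2$ for all $j$.
\item[(iii)] There is a solution $T(u)$ of (\ref{RTT}) on $V^{\otimes L}$ that preserves each $\cV_h$, and hence commutes with $H$, such that
\[
 T(u)=1-\frac{K_0}{u}+\frac{\frac12(K_0^2-L)-K_1}{u^2}+O(u^{-3})
\]
with $K_1$ given by (\ref{K1}). As Yangian modules,
\[
 \cV_h\ \simeq\ W(h)\Big/\sum_{h'<h}W(h').
\]
\end{enumerate}
\end{thm}

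\begin{pf}
Lemma \ref{first} and the dimension formula of Proposition \ref{lead} show that every word $s$ with $h(s)\le h$ is the first word of some vector of $W(h)$. For each word $s$ choose $\eta_s\in W(h(s))$ with first word $s$. We may take it homogeneous in weight and parity. Vectors with distinct first words are linearly independent. Hence, for all $h$ simultaneously,
\begin{equation}
 \{\eta_s:h(s)\le h\}\ \text{is a basis of}\ W(h). \label{basis}
\end{equation}
Let $\mu(h)$ be the partition with $\delta\mu=h$ and $\mu_L=0$. Let $F_s$ be the element of $\cM_{\mu(h(s))}$ with leading coefficient $\eta_s$. Summation by parts gives $E(\mu(h))=E_h$.

Let $e_r$ be the $r$-th elementary symmetric polynomial, and let $Z=\sum_{j<k}w_{jk}(D_j-D_k)$. The polynomial $Ze_r$ is symmetric, and its exponents are $\preceq(1^r)$. It is thus a multiple of $e_r$, and comparing leading coefficients gives $Ze_r=r(L-r)e_r$. For $\ve=0$ the operator $\cH$ is the vector field $Z$ plus a multiplication operator. Therefore
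\[
 \cH(e_rf)=e_r\big(\cH+r(L-r)\big)f .
\]
So multiplication by $e_r$ maps $\cM_\mu$ into $\cM_{\mu+(1^r)}$ and leaves the leading coefficient unchanged. By (\ref{basis}) and Proposition \ref{diag}, the space $\cM_\mu$ has the basis
\begin{equation}
 e_L^{\mu_L}\prod_{j<L}e_j^{\,\mu_j-\mu_{j+1}-h_j(s)}\;F_s,\qquad h(s)\le\delta\mu . \label{free}
\end{equation}
Thus the $d^L$ polynomials $F_s$ generate $\cM$ freely over the symmetric polynomials.

Let $\xi\in\mathbb C^L$ be any point with distinct coordinates. Choose a scalar polynomial $\phi$, divisible by $\prod_{j<k}x_{jk}^2$, that equals $1$ at $\xi$ and $0$ at the other permutations of $\xi$. For $\eta\in V^{\otimes L}$, the sum of $\phi\eta$ over all simultaneous permutations of variables and spins lies in $\cM$ and has the value $\eta$ at $\xi$. So evaluation at $\xi$ is surjective, and by counting,
\begin{equation}
 \{F_s(\xi)\}\ \text{is a basis of}\ V^{\otimes L}. \label{fibre}
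\end{equation}

Now take for $\xi$ the roots of unity, and let $\cV_h$ be the span of the $\ev(F_s)$ with $h(s)=h$. Then (\ref{freeze}) gives (i), and (\ref{fibre}) gives the direct sum and the basis in (ii).

At the roots of unity $e_1=\dots=e_{L-1}=0$. By (\ref{free}), $\ev$ maps $\cM_{\mu(h)}$ onto $\cV_h$, and its kernel is spanned by the basis elements with $h(s)<h$. Under $\cM_{\mu(h)}\simeq W(h)$ this kernel becomes $\sum_{h'<h}W(h')$, which is a submodule. Define $T(u)$ on $\cV_h$ by transporting $T(u;z)$ from the quotient. By Proposition \ref{diag} and (\ref{freeze}), the operators $K_0$ and $J(z)$ are transported to $K_0$ and $K_1$. So (\ref{expand}) proves (iii).

It remains to find the motifs that occur. If $h_j(s)=2$, then $(s_j,s_{j+1})=(d,1)$. Since $\theta(a,d)=\theta(1,b)=0$ for all $a,b$, the neighbours of this entry are $0$. Hence $h_j+h_{j+1}\le2$.

Conversely, a sequence with this property is a sum $h'+h''$ of two sequences of $0$'s and $1$'s without adjacent $1$'s. Indeed, split each $2$ as $1+1$, and distribute each run of $1$'s alternately. Identify the letters $1,d-2,d-1,d$ with the pairs $(0,0),(0,1),(1,0),(1,1)$. On these letters $\theta(a,b)$ is the number of coordinates in which $a$ exceeds $b$. The word with $s_j=(h_j',h_j'')$ for $j<L$ and $s_L=(0,0)$ then has motif $h$.
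\end{pf}

\begin{cor}
For $m-n=4$ the partition function is that of a one-dimensional vertex model,
\[
 {\rm tr}\,q^{H}=\sum_{s\in\{1,\dots,d\}^L}\ \prod_{j=1}^{L-1}q^{\,j(L-j)\,\theta(s_j,s_{j+1})}.
\]
The set of energy levels does not depend on $n$. It consists of all sums of two levels of the $su(2)$ chain $\sum_{j<k}(1-P_{jk})/(2\sin^2[\pi(j-k)/L])$.
\end{cor}

\begin{pf}
The formula restates (i) and (ii). The $su(2)$ levels are the numbers $E_{h'}$, where $h'$ is a sequence of $0$'s and $1$'s without adjacent $1$'s \cite{HHTBP}. The motifs that occur are exactly the sums of two such sequences.
\end{pf}

For example, the $osp(6|2)$ chain with $L=3$ has the levels $0,2,4$, with multiplicities $96,320,96$. The corresponding formula for $gl(m|n)$ is due to \cite{BBH}, and the grouping of paths by their local energies goes back to \cite{ANOT}.

The operators $\hat h_j$ that act on $\cV_h$ as $h_j$ commute with each other and with the Yangian, and $H=\sum_jj(L-j)\hat h_j$. They form a family of $L-1$ conserved charges that separates the motifs. We do not have closed expressions for them in terms of $P_{jk}$ and $Q_{jk}$. We also do not claim that the modules $\cV_h$ are irreducible; for $n=0$ they need not be.

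\section{Polychronakos-Frahm and Frahm-Inozemtsev chains}
The polynomials $F_s$ also solve chains on other lattices. Let
\[
 \sigma(x,y)=\sigma_2xy+\sigma_1(x+y)+\sigma_0,\qquad \tau(x)=\tau_1x+\tau_0,
\]
and let $\xi_1,\dots,\xi_L$ be distinct numbers satisfying
\begin{equation}
 \tau(\xi_j)+2\sigma(\xi_j,\xi_j)\sum_{k\ne j}\frac{1}{\xi_j-\xi_k}=0,\qquad j=1,\dots,L. \label{stieltjes}
\end{equation}

\begin{prop}\label{other}
For $m-n=4$, the eigenvalues of
\[
 H'=-2\sum_{j<k}\frac{\sigma(\xi_j,\xi_k)}{(\xi_j-\xi_k)^2}\,(1-P_{jk}+Q_{jk}),
\]
counted with algebraic multiplicity, are
\[
 E'(s)=\sum_{j=1}^{L-1}\theta(s_j,s_{j+1})\;j\,\big(\sigma_2(2L-1-j)+\tau_1\big),
 \qquad s\in\{1,\dots,d\}^L .
\]
\end{prop}

\begin{pf}
Write $\partial_j=\partial/\partial x_j$ and
\[
 {\cal G}_\sigma=2\sum_{j<k}\left(\frac{\sigma(x_j,x_j)\partial_j-\sigma(x_k,x_k)\partial_k}{x_{jk}}
 -\frac{\sigma(x_j,x_k)}{x_{jk}^2}(1-\Omega_{jk})\right).
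\]
For $\sigma=xy$ this is $\cH+(L-1)\sum_jD_j$, which preserves $\cM$. The space $\cM$ is invariant under the translations $x_j\mapsto x_j+c$. Hence ${\cal G}_\sigma$ preserves $\cM$ for $\sigma=(x+c)(y+c)$, and by linearity for every $\sigma$. So does $\cH'={\cal G}_\sigma+\sum_j\tau(x_j)\partial_j$.

The degree-preserving part of $\cH'$ is $\sigma_2\cH+(\sigma_2(L-1)+\tau_1)\sum_jD_j$, and the rest lowers the degree. Since $F_s$ has degree $\sum_jjh_j(s)$, the difference $\cH'F_s-E'(s)F_s$ has lower degree than $F_s$. By (\ref{free}) it is a combination, with symmetric polynomial coefficients, of the $F_{s'}$ of lower degree.

By (\ref{stieltjes}) the derivative terms of $\cH'$ vanish at $\xi$, so $(\cH'f)(\xi)=H'f(\xi)$. Thus $H'$ is triangular in the basis (\ref{fibre}), with diagonal entries $E'(s)$.
\end{pf}

Take $\sigma=1$ and $\tau=-2x$. Then (\ref{stieltjes}) holds for the zeros of the Hermite polynomial of degree $L$. We obtain the $osp(n+4|n)$ version of the Polychronakos-Frahm chain \cite{P,F}, together with its eigenvalues:
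\[
 \sum_{j<k}\frac{1-P_{jk}+Q_{jk}}{(\xi_j-\xi_k)^2},\qquad\qquad \sum_{j=1}^{L-1}j\,h_j(s).
\]
Next take $\sigma=xy$ and $\tau=1-(\beta+2L-1)x$ with $\beta>-1$. Then (\ref{stieltjes}) holds for $\xi_j=1/\zeta_j$, where the $\zeta_j$ are the zeros of the Laguerre polynomial of degree $L$ and parameter $\beta$. This gives the version of the Frahm-Inozemtsev chain \cite{FI}, together with its eigenvalues:
\[
 \sum_{j<k}\frac{2\zeta_j\zeta_k}{(\zeta_j-\zeta_k)^2}(1-P_{jk}+Q_{jk}),\qquad\qquad
 \sum_{j=1}^{L-1}j(j+\beta)\,h_j(s).
\]

\end{document}
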